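\documentclass[11pt,oneside,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage{palatino}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\sgn}{sign}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bt}{\bm{\theta}}
\newcommand{\bD}{\bm{\Delta}}
\newcommand{\kb}{\bar{\kappa}}
\allowdisplaybreaks

\begin{document}

\title{Optimal Rates for Estimating Preferences from Response Time Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\sloppy

\begin{abstract}
We determine how accurately linear preferences can be recovered from choices and response times in the Drift Diffusion Model (DDM). Our upper and lower bounds agree up to a universal constant for every sample size, dimension, boundary, preference strength and confidence level. They sharpen the $1/n$ bound of Echenique, Fallah and Jordan, whose estimator can be suboptimal by an unbounded factor. We also find the minimax rate when the starting point of the diffusion is random with an unknown distribution. Wherever the dimension governs the rate, it is attained by a convex method that knows neither the boundary nor that distribution.
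\end{abstract}

\section{Introduction}

An agent who strongly prefers one option to another picks it almost every time. Her choices then say little about how strong the preference is. The speed of her answers still does, and this is a main reason to record response times. We ask exactly how much can be learned from them.

Our setting is the linear Drift Diffusion Model (DDM). Evidence accumulates at a rate $\bu^\top\bw^*$, where $\bu\in\mathbb{R}^d$ is the difference between the attributes of two options, until it reaches a boundary $\pm b$. Suppose that $\|\bu\|\le D$ and $\|\bw^*\|\le R$. The number $\kappa=bDR$ measures how strong preferences can be: the log-odds of a choice are at most $2\kappa$. The main theorem of \citet{EFJ} shows that averaged stochastic gradient descent on $n$ observations estimates the drift with a mean squared error of order at most
\begin{equation}\label{eq:EFJ}
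\frac1{b^2}\cdot\frac{(1+\kappa)d+\kappa^3}{n}.
\end{equation}
We prove that the smallest error that can be guaranteed with probability $1-\delta$ is, up to a universal constant,
\begin{equation}\label{eq:intro}
\frac1{b^2}\min\left\{\kappa^2,\ \frac{(1+\kappa)^2\log(1/\delta)}{n}+\min\left\{\frac{\sigma^2d}{n},\frac{\sigma\kappa}{\sqrt n}\right\}\right\},\qquad \sigma^2=1+\kappa
\end{equation}
(Theorem~\ref{thm:DDM}). Thus the term $(1+\kappa)d/n$ in \eqref{eq:EFJ} is unavoidable in moderate dimension, and it gives way to a dimension-free term when $d$ is large. The term $\kappa^3/n$, which the gradient method really does incur, can be reduced to $\kappa^2/n$ and no further. The confidence level enters additively, and there are no other logarithms.

We then turn to the extended DDM, in which the evidence starts at a random point. \citet{EFJ} show that their loss still identifies preferences in this model, but give no rate. We show that if the starting point has variance at most $s^2b^2$, with $s^2\le1/2$, then the minimax rate is again \eqref{eq:intro}, now with $\sigma^2=(1+\kappa)+s^2(1+\kappa)^2$ (Theorem~\ref{thm:EDDM}). In both models, when the term $\sigma^2d/n$ is the relevant one, the rate is attained without knowledge of $b$ or $s$ (Theorem~\ref{thm:free}).

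The difficulty is that the likelihood weights each observation by its response time. These weights are correlated with the noise, and their typical sizes differ by a factor of $1+\kappa$ between easy and hard decisions. A gradient step small enough for the hard decisions learns too slowly from the easy ones. We instead average exact regularized minimizers over the last third of the sample. To analyze them, we split the earlier data in two and let each half normalize the noise of the other. This removes the logarithm that usually accompanies self-normalized bounds.

\paragraph{Related Literature.}
Three papers are closest to ours. \citet{EFJ} introduce the quadratic loss on which we build and prove \eqref{eq:EFJ}. \citet{Sawarni} use an orthogonalized loss. They prove asymptotic normality for linear drifts, and finite-sample bounds for general drifts that involve truncated response times and unspecified polynomial factors in the size of the drift. \citet{EFHJ} construct the unbiased estimator of the drift from a single observation that we use in Theorem~\ref{thm:DDM}, and prove that least squares on these estimates is consistent. Estimators of this type go back to \citet{Ferebee}. We are not aware of earlier minimax lower bounds for our problem, or of finite-sample rates for the extended DDM. See also \citet{Fudenberg} on testing the DDM and \citet{Li} on bandits with response times.

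The shape of \eqref{eq:intro} is familiar from norm-constrained linear regression \citep{Srebro,Shamir}. Given our variance bound for the unbiased drift estimate, the upper bound of Theorem~\ref{thm:DDM} in expectation could also be derived from the analysis of ridge regression by \citet{MR}. That analysis does not give the tail bound and does not cover random weights. Plain constrained least squares can lose a logarithmic factor, even without noise \citep{VZ}.

Our proofs borrow several tools. These are the potential argument for online ridge regression \citep{AW}, the method of mixtures \citep{APS}, offset processes \citep{LRS}, and the combination of suffix averaging with reverse martingales from \citet{ACSZ}. \citet{CQRZ} also obtain self-normalized inequalities from regret bounds, under different assumptions.

\section{Problem Formulation}\label{sec:problem}

An agent faces a pair of alternatives $(\bm x,\bm y)$. The difference $\bu=\bm x-\bm y$ is drawn from an unknown distribution $\mu$ on $\{\|\bu\|\le D\}\subset\mathbb{R}^d$. The drift is $v=\bu^\top\bw^*$, where $\|\bw^*\|\le R$, and the evidence at time $r$ is
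\[
W_r=\zeta+B_r+vr .
\]
Here $B$ is a standard Brownian motion, and $\bu$, $\zeta$, $B$ are independent. The starting point $\zeta\in(-b,b)$ has a law $\pi_0$ with $\E\zeta=0$ and $\E\zeta^2\le s^2b^2$, where $s\geq 0$ and $s^2\le1/2$. The response time $t$ is the first time at which $|W|=b$, and the choice is $z=W_t/b\in\{-1,1\}$. We write $\mathcal P_s$ for the set of such triples $(\mu,\bw^*,\pi_0)$. The basic DDM is $\mathcal P_0$.

We observe $n$ independent copies of $(\bu,z,t)$. As in \citet{EFJ}, the error of an estimate is $\|\hat\bw-\bw^*\|_\Sigma^2$, where $\Sigma=\E[\bu\bu^\top]$ and $\|\bw\|_\Sigma^2=\bw^\top\Sigma\bw$. Throughout, $0<\delta\le1/20$ and
\[
\kappa=bDR,\qquad \kb=1+\kappa,\qquad \sigma^2=\kb+s^2\kb^2,\qquad L=\log(1/\delta),
\]
\[
\Psi_\delta=\min\left\{\kappa^2,\ \frac{\kb^2L}{n}+\min\left\{\frac{\sigma^2d}{n},\frac{\sigma\kappa}{\sqrt n}\right\}\right\}.
\]
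The letters $c$ and $C$ denote positive universal constants, which may change from line to line. Subscripted constants keep their values.

It is convenient to work in \emph{normalized units}, replacing $(\bu,t,\zeta)$ by $(\bu/D,t/b^2,\zeta/b)$ and $\bw^*$ by $\bt^*=bD\bw^*$. By Brownian scaling this gives the same model with $b=D=1$ and $\|\bt^*\|\le\kappa$, and it multiplies the error by $b^2$. Sections~\ref{sec:framework} and~\ref{sec:proofs} and the appendix use these units.

\section{Learning with Random Weights}\label{sec:framework}

Most of our estimators are instances of one procedure. Consider independent copies of a triple $(\bu,Y,\tau)$, with a response $Y\in\mathbb R$ and a weight $\tau\ge0$, and define the residual $\xi=Y-\tau\bu^\top\bt^*$. Fix $\lambda>0$, let $N=\lfloor n/3\rfloor$, and set
\begin{equation}\label{eq:estimator}
\bt_i=\argmin_{\|\bt\|\le\kappa}\Big\{\lambda\|\bt\|^2+\sum_{j\le i}\big(\tau_j(\bu_j^\top\bt)^2-2Y_j\bu_j^\top\bt\big)\Big\},\qquad
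\bar\bt=\frac1N\sum_{i=2N}^{3N-1}\bt_i .
\end{equation}
If $n<3$, put $\bar\bt=0$. Each $\bt_i$ minimizes a strongly convex quadratic over a ball, so $\bar\bt$ is computable in polynomial time. For $(Y,\tau)=(z,t)$, the sum in \eqref{eq:estimator} is a multiple of the empirical loss of \citet{EFJ}.

We need one condition, on the effect of a single new observation. Think of $e$ as the current prediction error at $\bu$, and of $h$ as the current uncertainty in that direction. Define
\begin{equation}\label{eq:Gamma}
\Gamma(e,h)=\max_{|a|\le2\kappa}\Big\{2\xi a-\tau a^2-\frac{(a-e)^2}{h}\Big\}\le\frac{2\xi e+\xi^2h-\tau e^2}{1+\tau h}.
\end{equation}
The right-hand side is the maximum over all real $a$.

\begin{assumption}\label{ass:step}
There are $\alpha,c_0,V,S>0$ and $\rho\ge0$, with $\alpha V\le1$, such that almost surely, for all $|e|\le2\kappa$ and $0<h\le1/\lambda$,
\[
\frac1\alpha\log\E\big[\exp(\alpha\Gamma(e,h))\mid\bu\big]\le-c_0e^2+\min\Big\{V\,\E\Big[\frac{\tau h}{1+\tau h}\,\Big|\,\bu\Big],\ Sh\Big\}+\rho .
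\]
\end{assumption}

\begin{proposition}\label{prop:general}
Under Assumption~\ref{ass:step}, with probability at least $1-\delta$,
\[
\|\bar\bt-\bt^*\|_\Sigma^2\le\frac{C}{c_0n}\Big(\lambda\kappa^2+\min\Big\{Vd,\frac{Sn}{\lambda}\Big\}+\frac L\alpha\Big)+\frac{C\kappa^2L}{n}+\frac{C\rho}{c_0}.
\]
\end{proposition}

The weight may be unbounded and may depend on the residual. When it is constant, a moment condition is enough.

\begin{proposition}\label{prop:unit}
Suppose that $\tau=1$ and that, for some $\beta\geq0$ and $K\ge1$,
\begin{equation}\label{eq:noise}
|\E[\xi\mid\bu]|\le\beta,\qquad \E\big[\xi^2\exp\big(|\xi|/(K\kb)\big)\mid\bu\big]\le K\sigma^2 .
\end{equation}
For every $\lambda\ge1$, Assumption~\ref{ass:step} holds with $\alpha=1/(200K\kb^2)$, $c_0=1/6$, $S=2K\sigma^2$, $V=2S$ and $\rho=12\beta^2$. For the choice
\begin{equation}\label{eq:lambda}
\lambda=1+\min\{\sigma^2d/\kappa^2,\ \sigma\sqrt n/\kappa\},
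\end{equation}
we have $\|\bar\bt-\bt^*\|_\Sigma^2\le C(K\Psi_\delta+\beta^2)$ with probability at least $1-\delta$.
\end{proposition}

Both results are proved in Section~\ref{sec:pf-framework}.

\section{Drift-Diffusion Models}\label{sec:DDM}

We begin with the basic model, in which $s=0$ and $\sigma^2=1+\kappa$. In normalized units, \citet[Theorem 1]{EFHJ} show that $z\chi(t)$ is an unbiased estimate of the drift, where
\begin{equation}\label{eq:chi}
\chi(t)=\frac{\sum_{k\ge0}\big((2k+1)^2/t-1\big)\exp\big(-(2k+1)^2/2t\big)}{\sum_{k\ge0}(-1)^k(2k+1)\exp\big(-(2k+1)^2/2t\big)} .
\end{equation}
We will see that this estimate has exponential tails and a variance of order at most $1+|v|$. Feeding it to \eqref{eq:estimator} gives an optimal procedure.

\begin{theorem}\label{thm:DDM}
Let $s=0$. The following hold for all $n,d\ge1$, all $b,D,R>0$ and all $0<\delta\le1/20$.
\begin{enumerate}
\item[(a)] Run \eqref{eq:estimator} in normalized units with $(Y,\tau)=(z\chi(t),1)$ and $\lambda$ as in \eqref{eq:lambda}, and let $\hat\bw=\bar\bt/(bD)$. On every instance in $\mathcal P_0$, with probability at least $1-\delta$,
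\[
\|\hat\bw-\bw^*\|_\Sigma^2\le C\,\Psi_\delta/b^2 .
\]
\item[(b)] For every estimator $\hat\bw$ there is an instance in $\mathcal P_0$ on which, with probability greater than $\delta$,
\[
\|\hat\bw-\bw^*\|_\Sigma^2\ge c\,\Psi_\delta/b^2 .
\]
\end{enumerate}
Moreover, the minimax expected error lies between $c\,\Psi_{1/20}/b^2$ and $C\,\Psi_{1/20}/b^2$.
\end{theorem}

The proof is in Sections~\ref{sec:pf-upper} and~\ref{sec:pf-lower}. Note that the estimator in (a) does not depend on $\delta$.

\begin{remark}
The term $\kappa^3/n$ in \eqref{eq:EFJ} is not an artifact of the analysis. Take $b=D=d=1$ and $w^*=\kappa\in[1,n]$, and let $u=1$ with probability $\kappa/n$ and $u=0$ otherwise. The iteration of \citet{EFJ} is then $\hat w_i=\hat w_{i-1}-\frac18(t_iu_i\hat w_{i-1}-z_i)u_i$. Start it at zero. Since $\E[z\mid u=1]=\tanh\kappa$ and $\E[t\mid u=1]=\tanh(\kappa)/\kappa$, we get
\[
\kappa-\E\hat w_i=\Big(1-\frac{\tanh\kappa}{8n}\Big)^i\kappa\ge\frac78\kappa\qquad(i\le n).
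\]
The averaged iterate therefore has expected error at least $\frac34\kappa^3/n$, whereas the minimax error is of order $\kappa^2/n$.
\end{remark}

Theorem~\ref{thm:DDM} uses the radius $R$, which the gradient method does not need. If only a bound in expectation is wanted, the radius can be dropped as well.

\begin{proposition}\label{prop:sgd}
Let $s=0$. Starting from any $\hat\bw_0$, put $\hat\bw_i=\hat\bw_{i-1}-\frac1{4D^2}\big(\bu_i^\top\hat\bw_{i-1}-z_i\chi(t_i/b^2)/b\big)\bu_i$. For every $\bw^*\in\mathbb R^d$,
\[
\E\Big\|\frac1{n+1}\sum_{i=0}^n\hat\bw_i-\bw^*\Big\|_\Sigma^2\le\frac{C(1+bD\|\bw^*\|)\,d}{b^2(n+1)}+\frac{8D^2\|\hat\bw_0-\bw^*\|^2}{n+1}.
\]
\end{proposition}

In Theorem 1 of \citet{EFJ}, the second term carries an additional factor $\sqrt{1+b^2D^2\|\bw^*\|^2}$.

\subsection{Unknown Boundary}

The function $\chi$ requires the boundary, and it is unbiased only when the evidence starts at zero. The pair $(z,t)$ has neither drawback. As in \citet{EFJ}, without $b$ the target is $\bm\vartheta^*=\bw^*/b$, which represents the same preferences as $\bw^*$. Given a bound $\|\bm\vartheta^*\|\le R_0$, define, in the original units,
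\[
\bm\vartheta_i=\argmin_{\|\bm\vartheta\|\le R_0}\Big\{\frac D{R_0}\|\bm\vartheta\|^2+\sum_{j\le i}\big(t_j(\bu_j^\top\bm\vartheta)^2-2z_j\bu_j^\top\bm\vartheta\big)\Big\},\qquad\bar{\bm\vartheta}=\frac1N\sum_{i=2N}^{3N-1}\bm\vartheta_i ,
\]
again with $\bar{\bm\vartheta}=0$ if $n<3$.

\begin{theorem}\label{thm:free}
For every $b>0$, every $s^2\le1/2$, and every instance in $\mathcal P_s$ with $R=bR_0$, with probability at least $1-\delta$,
\[
\|b\bar{\bm\vartheta}-\bw^*\|_\Sigma^2\le\frac C{b^2}\min\Big\{\kappa^2,\ \frac{\sigma^2d+\kb^2L}{n}\Big\}.
\]
\end{theorem}

The bound equals $C\Psi_\delta/b^2$ whenever $\sigma d\le\kappa\sqrt n$. In that range, one estimator is optimal for all boundaries, all values of $s$ and all confidence levels at once.

\subsection{Extended Drift-Diffusion Model}

Random starting points are a standard ingredient of empirical work with the DDM \citep{RR}. The next result measures their statistical cost.

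\begin{theorem}\label{thm:EDDM}
Let $s^2\le1/2$. For all $n,d\geq1$ and $b,D,R>0$ there is an estimator, which does not depend on $\mu$, $\pi_0$ or $\delta$, such that on every instance in $\mathcal P_s$, with probability at least $1-\delta$,
\[
\|\hat\bw-\bw^*\|_\Sigma^2\le C\,\Psi_\delta/b^2 .
\]
Conversely, every estimator has error at least $c\,\Psi_\delta/b^2$ with probability greater than $\delta$ on some instance in $\mathcal P_s$, even if $\pi_0$ is revealed. The minimax expected error is of order $\Psi_{1/20}/b^2$.
\end{theorem}

A random start thus changes the rate only when $s^2$ exceeds $1/\kb$. A uniform start on $(-b,b)$, for which $s^2=1/3$, raises $\sigma^2$ from order $\kb$ to order $\kb^2$. The reason is that an agent with a strong preference responds at a time close to $(b-\zeta)/v$, so that variation in $\zeta$ mimics variation in $v$. Some bound on $s$ away from one is necessary, since a process that starts next to a boundary stops almost at once and reveals almost nothing about its drift.

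When $\sigma d>\kappa\sqrt n$, the upper bound uses two further estimators. In normalized units, the first is \eqref{eq:estimator} with the clipped response $Y=z\min\{1/t,2\kappa\}$ and $\tau=1$. The second minimizes $\sum_i\phi(\bu_i^\top\bt;z_i,t_i)$ over $\|\bt\|\le\kappa$, where
\begin{equation}\label{eq:phi}
\phi(a;z,t)=t\Big(\frac{a^2}2+\frac{|a|^3}3\Big)-z\Big(a+\frac{a|a|}2\Big),\qquad \partial_a\phi=(1+|a|)(ta-z).
\end{equation}
The factor $1+|a|$ restores the weight that easy decisions lose by being fast.

\begin{remark}
Two questions remain open when $\sigma d>\kappa\sqrt n$. Our optimal estimators use $b$ in this range, and we do not know whether they must. Also, \eqref{eq:phi} is not convex, so we do not claim that the estimator in Theorem~\ref{thm:EDDM} runs in polynomial time there.
\end{remark}

\section{Learning Halfspaces}

Our bounds also control how often the estimate ranks two alternatives incorrectly. For any margin $\gamma>0$, Markov's inequality gives
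\[
\mu\big(\sgn(\bu^\top\hat\bw)\ne\sgn(\bu^\top\bw^*)\big)\le\frac{\|\hat\bw-\bw^*\|_\Sigma^2}{\gamma^2}+\mu\big(|\bu^\top\bw^*|<\gamma\big).
\]
Take $D=R=1$ and $b\le1$. By Theorem~\ref{thm:DDM} or Theorem~\ref{thm:EDDM}, the first term is at most $\varepsilon$ with probability $1-\delta$ once $n\ge C(d+\log(1/\delta))/(b^2\varepsilon\gamma^2)$. Proposition 4 of \citet{EFJ} has the product $d\log(1/\delta)$ in place of this sum, and it uses a majority vote rather than a single preference vector.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs From Section~\ref{sec:framework}}\label{sec:pf-framework}

Let $X_i\in[0,1]$ be adapted to a filtration, and let $\bar X_i$ be their conditional means given the past. The processes $\exp\sum(X_i-2\bar X_i)$ and $\exp\sum(\bar X_i/2-X_i)$ are supermartingales. Hence each of
\begin{equation}\label{eq:chernoff}
\sum X_i\le2\sum\bar X_i+L,\qquad\sum\bar X_i\le2\sum X_i+2L
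\end{equation}
holds with probability at least $1-\delta$.

Define $\mathcal C=\{\bt-\bt^*:\|\bt\|\le\kappa\}$ and $G_j(\bD)=2\xi_j\bu_j^\top\bD-\tau_j(\bu_j^\top\bD)^2$. The set $\mathcal C$ is convex and contains $0$, and its elements have norm at most $2\kappa$. The vector $\bt_i-\bt^*$ maximizes $\sum_{j\le i}G_j(\bD)-\lambda\|\bt^*+\bD\|^2$ over $\mathcal C$.

\begin{lemma}\label{lem:block}
Let Assumption~\ref{ass:step} hold. Take any number $N$ of observations, labeled $1,\dots,N$, and an independent quadratic function $Q$ with Hessian $-2A_0$, where $A_0\succeq\lambda I$. Let $Z_i$ and $\bD_i$ be the maximum and the maximizer of $Q+\sum_{j\le i}G_j$ over $\mathcal C$, and put $e_i=\bu_i^\top\bD_{i-1}$.
\begin{enumerate}
\item[(a)] $\E\exp\big(\alpha(Z_N-Z_0)\big)\le\exp\big(\alpha N(S/\lambda+\rho)\big)$.
\item[(b)] Suppose that $A_0$ is $\lambda I$ plus the sum of $\tau\bu\bu^\top$ over $N'\ge N$ other independent observations. Then, with probability at least $1-3\delta$,
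\[
Z_N-Z_0+c_0\sum_{i\le N}e_i^2\le F:=\min\{4Vd,\ SN/\lambda\}+5L/\alpha+N\rho .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_i=A_0+\sum_{j\le i}\tau_j\bu_j\bu_j^\top$ and $h_i=\bu_i^\top A_{i-1}^{-1}\bu_i\le1/\lambda$. If $\bu_i=0$, then $Z_i=Z_{i-1}$ and $e_i=h_i=0$. Otherwise, take $\bD\in\mathcal C$ and put $a=\bu_i^\top\bD$. First-order optimality and the Cauchy--Schwarz inequality give
\[
Q(\bD)+\sum_{j<i}G_j(\bD)\le Z_{i-1}-\|\bD-\bD_{i-1}\|_{A_{i-1}}^2\le Z_{i-1}-(a-e_i)^2/h_i .
\]
So $Z_i-Z_{i-1}$ is at most $\Gamma(e_i,h_i)$, evaluated at the $i$th observation. Let $\ell_i=\tau_ih_i/(1+\tau_ih_i)$, let $\bar\ell_i$ be its mean given $\bu_i$ and the past, and let $r_i=\min\{V\bar\ell_i,Sh_i\}$. Assumption~\ref{ass:step} and iterated conditioning yield
\begin{equation}\label{eq:supermart}
\E\exp\Big(\alpha\Big[Z_N-Z_0+\sum_{i\le N}(c_0e_i^2-r_i-\rho)\Big]\Big)\le1 .
\end{equation}
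Since $r_i\le S/\lambda$, part (a) follows.

For (b), the Sherman--Morrison formula gives $\ell_i=\tau_i\bu_i^\top A_i^{-1}\bu_i$. Let $\mathcal G_i$ be generated by the unordered collection of the $N'+i$ observations that enter $A_i$, together with the later observations in order. Then $\mathcal G_i\subseteq\mathcal G_{i-1}$, and $\ell_i$ is $\mathcal G_{i-1}$-measurable. By exchangeability,
\[
\E[\ell_i\mid\mathcal G_i]=\frac{\operatorname{tr}(I-\lambda A_i^{-1})}{N'+i}\le\frac dN .
\]
The first inequality in \eqref{eq:chernoff}, applied backward in time, gives $\sum\ell_i\le2d+L$. The second, applied forward, then gives $\sum\bar\ell_i\le4d+4L$. As $V\le1/\alpha$, we obtain $\sum r_i\le\min\{4Vd,SN/\lambda\}+4L/\alpha$ with probability at least $1-2\delta$. Markov's inequality applied to \eqref{eq:supermart} completes the proof.
\end{proof}

\subsubsection*{Proof of Proposition~\ref{prop:general}}

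The claim is trivial for $n<3$. Otherwise, let $I_1=\{1,\dots,N\}$ and $I_2=\{N+1,\dots,2N\}$, and put
\[
A=\lambda I+\sum_{j\le2N}\tau_j\bu_j\bu_j^\top,\qquad\bm s_k=\sum_{j\in I_k}\xi_j\bu_j .
\]
Apply Lemma~\ref{lem:block}(b) to the block $I_1$, with $Q(\bD)=-\lambda\|\bD\|^2-\sum_{j\in I_2}\tau_j(\bu_j^\top\bD)^2$, and then again with the two blocks exchanged. In both cases $Z_0=0$. So, with probability at least $1-6\delta$,
\[
2\bm s_k^\top\bD-\|\bD\|_A^2\le F\qquad\text{for all }\bD\in\mathcal C\text{ and }k=1,2.
\]
Evaluate both inequalities at $\bD/2\in\mathcal C$, add them, and multiply by two. This gives $2(\bm s_1+\bm s_2)^\top\bD-\|\bD\|_A^2\le4F$, and therefore
\[
\sum_{j\le2N}G_j(\bD)\le4F+4\lambda\kappa^2\qquad\text{for all }\bD\in\mathcal C .
\]
Now apply Lemma~\ref{lem:block}(b) to the third block, with $Q(\bD)=\sum_{j\le2N}G_j(\bD)-\lambda\|\bt^*+\bD\|^2$. Here $\bD_i=\bt_{2N+i}-\bt^*$. We have just shown that $Z_0\le4F+4\lambda\kappa^2$, and taking $\bD=0$ shows that $Z_N\ge-\lambda\kappa^2$. Hence $c_0\sum e_i^2\le5F+5\lambda\kappa^2$.

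Finally, $e_i^2\le4\kappa^2$, and the conditional mean of $e_i^2$ given the past is $\|\bD_{i-1}\|_\Sigma^2$. By convexity and \eqref{eq:chernoff}, with probability at least $1-10\delta$ overall,
\[
N\|\bar\bt-\bt^*\|_\Sigma^2\le\sum_{i\le N}\|\bD_{i-1}\|_\Sigma^2\le\frac{10(F+\lambda\kappa^2)}{c_0}+8\kappa^2L .
\]
Replace $\delta$ by $\delta/10$. \qed

\subsubsection*{Proof of Proposition~\ref{prop:unit}}

For $h\le1$ we have $a^2+(a-e)^2/(2h)\ge e^2/3$. For $|a|,|e|\le2\kappa$ we also have
\[
2\xi(a-e)-\frac{(a-e)^2}{2h}\le X:=\min\{2\xi^2h,\ 8\kappa|\xi|\}.
\]
Thus $\Gamma\le-e^2/3+2\xi e+X$. We use the bounds $\exp(x)\le1+x+x^2\exp|x|$ and $\exp(x)\le1+x\exp(x)$. Since $16\alpha\kappa\le1/(K\kb)$, they give
\[
\log\E[\exp(4\alpha\xi e)\mid\bu]\le4\alpha\beta|e|+16\alpha^2K\sigma^2e^2,\qquad
\log\E[\exp(2\alpha X)\mid\bu]\le4\alpha K\sigma^2h .
\]
Now $\sigma^2\le2\kb^2$ implies $8\alpha K\sigma^2\le1/12$ and $\alpha V\le1$. Also $2\beta|e|\le e^2/12+12\beta^2$. By the Cauchy--Schwarz inequality,
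\[
\alpha^{-1}\log\E[\exp(\alpha\Gamma)\mid\bu]\le-e^2/6+2K\sigma^2h+12\beta^2 .
\]
As $h\le2h/(1+h)$, Assumption~\ref{ass:step} holds.

With $\lambda$ as in \eqref{eq:lambda}, both $\lambda\kappa^2-\kappa^2$ and $\sigma^2\min\{d,n/\lambda\}$ are at most $\min\{\sigma^2d,\sigma\kappa\sqrt n\}$. The last claim follows from Proposition~\ref{prop:general} and the fact that the error never exceeds $4\kappa^2$. \qed

\subsection{Upper Bounds From Section~\ref{sec:DDM}}\label{sec:pf-upper}

For a single observation, write
\[
\eta=z-vt=\zeta+B_t,\qquad g=B_t^2/t,\qquad\Omega=1+g+(1+|v|)t .
\]
Let $q(\cdot\,;a)$ be the density of the time at which a driftless Brownian motion, started at $a\in(0,2)$, leaves $(0,2)$ through $0$. By Girsanov's theorem, the density of $(z,t)$ given $v$ and $a=1-\zeta$ is
\begin{equation}\label{eq:density}
p(1,t\mid a,v)=\mathrm e^{va-v^2t/2}q(t;a),\qquad p(-1,t\mid a,v)=\mathrm e^{-v(2-a)-v^2t/2}q(t;2-a).
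\end{equation}
The next lemma is proved in the appendix.

\begin{lemma}\label{lem:exit}
Let $c_1=1/200$.
\begin{enumerate}
\item[(a)] $\E[\exp(g/4)\mid\bu,\zeta]\le2\sqrt2$ and $\E[\exp(c\,\Omega)\mid\bu,\zeta]\le C$.
\item[(b)] $\Prob\big((1+|v|)t\ge c_1\mid\bu\big)\ge1/10$.
\item[(c)] $|\partial_a\log q(t;a)+a/t|\le C$ for all $t>0$ and $a\in[1/2,3/2]$.
\item[(d)] $\chi(t)=-\partial_a\log q(t;a)|_{a=1}$, and $\E[z\chi(t)\mid\bu]=v$ when $\zeta=0$.
\end{enumerate}
\end{lemma}

By (a) and (b), $m:=\E[t\mid\bu]$ lies between $c/(1+|v|)$ and $C/(1+|v|)$. By Wald's identity, $\E[\eta\mid\bu]=0$.

Call a random variable $X$ \emph{dominated} if $|X|\le C(\sigma+\kb|\zeta|)\Omega$. A dominated variable satisfies the second condition in \eqref{eq:noise} with a universal $K$. To see this, condition on $\zeta$ and use Lemma~\ref{lem:exit}(a), together with $\sigma+\kb|\zeta|\le3\kb$ and $\E(\sigma+\kb|\zeta|)^2\le4\sigma^2$.

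Two dominated variables will recur. The first is $(\sigma+|v|)|\eta|$, which is dominated because $|B_t|\le\Omega/\sqrt{1+|v|}$. The second is
\begin{equation}\label{eq:Upsilon}
\Upsilon:=\eta^2\min\{1/t,2\kappa\}\le2g+4\kappa\zeta^2,\qquad\text{with}\qquad\bar\Upsilon:=\E[\Upsilon\mid\bu]\le C\sigma^2/\kb\le C\sigma .
\end{equation}
We also note that $\big|1/t-|v|\big|\le|z/t-v|=|\eta|/t$. Since $z/t-v=\eta/t$, this gives
\begin{equation}\label{eq:ratio}
\big|z/t-v-|v|\eta\big|\le\eta^2/t .
\end{equation}

\subsubsection*{Proof of Theorem~\ref{thm:DDM}(a) and Proposition~\ref{prop:sgd}}

Here $\zeta=0$, so $\eta^2/t=g$. By Lemma~\ref{lem:exit}(c,d) and \eqref{eq:ratio}, the residual $\xi=z\chi(t)-v$ has conditional mean zero and satisfies
\[
|\xi|\le C+|v||\eta|+g\le C\sqrt{1+|v|}\,\Omega .
\]
It is therefore dominated, and Proposition~\ref{prop:unit} with $\beta=0$ proves Theorem~\ref{thm:DDM}(a). Integrating over $\delta$ gives the bound in expectation.

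For Proposition~\ref{prop:sgd} we use Theorem 1 of \citet{BM}, on the range of $\Sigma$. It states that if $\E[\xi^2\bu\bu^\top]\preceq\varsigma^2\Sigma$ and $\|\bu\|\le D$, then averaged least-mean-squares with step $1/(4D^2)$ has expected error at most $4(\varsigma\sqrt d+D\|\hat\bw_0-\bw^*\|)^2/(n+1)$. In the original units, the display above allows $\varsigma^2=C(1+bD\|\bw^*\|)/b^2$. \qed

\subsubsection*{Proof of Theorem~\ref{thm:free}}

In normalized units the estimator is \eqref{eq:estimator} with $(Y,\tau)=(z,t)$ and $\lambda=1/\kappa$. We verify Assumption~\ref{ass:step} for $|e|\le2\kappa$ and $h\le\kb$. All expectations are conditional on $\bu$, and $\alpha\le1/(36\kb)$. Since $\xi=\zeta+B_t$, inequality \eqref{eq:Gamma} gives $\Gamma\le\Gamma_1+\Gamma_2+\Gamma_3$, where
\[
\Gamma_1=\frac{2B_te+2B_t^2h-te^2/3}{1+th},\qquad\Gamma_2=\frac{2\zeta e+2\zeta^2h-te^2/3}{1+th},\qquad\Gamma_3=-\frac{te^2/3}{1+th}.
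\]

\paragraph{The Brownian term.}
By optional stopping, $\E\exp(xB_t-x^2t/2)\le1$ for every real $x$. Integrating over $x\sim\mathcal N(e/3,h)$ gives
\[
\E\Big[(1+th)^{-1/2}\exp\Big(\frac{2B_te+3B_t^2h-te^2/3}{6(1+th)}\Big)\Big]\le1 .
\]
The exponent is at least $\Gamma_1/6$. By the Cauchy--Schwarz and Jensen inequalities, $\E\exp(\Gamma_1/12)\le(1+mh)^{1/4}$. On the other hand, $2B_te-te^2/3\le3g$, so $\Gamma_1\le3g$, and Lemma~\ref{lem:exit}(a) gives $\E\exp(\Gamma_1/12)\le2\sqrt2$. As $3\alpha\le1/12$, Jensen's inequality yields
\[
\log\E\exp(3\alpha\Gamma_1)\le C\alpha\,\hat h,\qquad\text{where }\hat h:=\min\{1,\ h/(1+|v|)\}.
\]

\paragraph{The starting-point term.}
Write $2\zeta e=2\zeta e(1+th)-2\zeta eth$ and use $-2\zeta eth-te^2/3\le3t\zeta^2h^2$. This shows that $\Gamma_2\le X:=2\zeta e+3\zeta^2h$. We have $3\alpha|X|\le21\alpha\kb\le1$ and $\E\zeta=0$. The bound $\exp(x)\le1+x+x^2$ on $[-1,1]$ then gives
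\[
\log\E\exp(3\alpha\Gamma_2)\le9\alpha s^2h+9\alpha^2s^2(8e^2+18h^2)\le14\alpha s^2h+72\alpha^2e^2 .
\]

\paragraph{The curvature term.}
Always $\Gamma_3\le0$. On the event in Lemma~\ref{lem:exit}(b), $t/(1+th)\ge c_1/(2\kb)$. With $x=\alpha c_1e^2/(2\kb)\le1$ we obtain
\[
\log\E\exp(3\alpha\Gamma_3)\le-\frac{1-\exp(-x)}{10}\le-\frac{\alpha c_1e^2}{40\kb}.
\]

\paragraph{Conclusion.}
Take $\alpha$ to be a small enough universal multiple of $1/\kb$. H\"older's inequality gives
\[
\alpha^{-1}\log\E\exp(\alpha\Gamma)\le-c\,e^2/\kb+C(\hat h+s^2h),
\]
where $c$ and $C$ do not depend on that multiple. By Lemma~\ref{lem:exit}(b), $\E[th/(1+th)]\ge c\hat h\ge ch/\kb$. So Assumption~\ref{ass:step} holds with
\[
c_0=c/\kb,\qquad V=C(1+s^2\kb)=C\sigma^2/\kb,\qquad S=C,\qquad\rho=0,
\]
after decreasing the multiple so that $\alpha V\le1$. Proposition~\ref{prop:general} bounds the error by $C(\kb\kappa+\sigma^2d+\kb^2L)/n$. The error is also at most $4\kappa^2$. \qed

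\subsubsection*{Proof of the upper bound in Theorem~\ref{thm:EDDM}}

If $\sigma d\le\kappa\sqrt n$, use Theorem~\ref{thm:free}. Otherwise it suffices to find an estimator in the ball whose error, with probability at least $1-\delta$, is at most a constant times
\begin{equation}\label{eq:target}
\sigma\kappa/\sqrt n+\kb^2L/n .
\end{equation}

\paragraph{Case 1: $\kappa\log n>\sigma\sqrt n$.}
Use \eqref{eq:estimator} with $Y=z\min\{1/t,2\kappa\}$, $\tau=1$ and $\lambda$ as in \eqref{eq:lambda}. We claim that
\[
\big|Y-v-|v|\eta\big|\le9\Upsilon .
\]
If $1/t\le2\kappa$, this follows from \eqref{eq:ratio}. If not, then $|v|t\le1/2$, so $1/2\le|\eta|\le3/2$. The left side is then at most $9\kappa/2$, while $\Upsilon\ge\kappa/2$.

It follows that $Y-v$ is dominated. By \eqref{eq:Upsilon}, its conditional mean is at most $\beta=C\sigma^2/\kb$ in absolute value. In the present case,
\[
\beta^2\le C\sigma\kappa(\sigma/\kappa)^3\le C\sigma\kappa(\log n)^3/n^{3/2}\le C\sigma\kappa/\sqrt n .
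\]
Proposition~\ref{prop:unit} gives \eqref{eq:target}.

\paragraph{Case 2: $\kappa\log n\le\sigma\sqrt n$.}
Let $\hat\bt$ be a measurable minimizer of the empirical loss \eqref{eq:phi} over the ball. We proceed in three steps.

\emph{Step 1: a lower bound on the excess loss.} Fix one observation and put $\omega(x)=1+|v+x|$, so that $\partial_a\phi(v+x)=\omega(x)(tx-\eta)$. We have $\bar\Upsilon/m\le C\sigma(1+|v|)$. So there is a universal $C_1\ge4$ for which $M=C_1(\sigma+|v|)$ satisfies $M^2\ge16\bar\Upsilon/m$. Define
\[
f(x)=\begin{cases}-\omega(x)\eta,&|x|\le M,\\ 3\sgn(x)\,(t\bar\Upsilon/m-\Upsilon),&|x|>M,\end{cases}\qquad\qquad\Xi(e)=\int_0^ef(x)\,dx .
\]
Then $\E[\Xi(e)\mid\bu]=0$. Moreover, $\Xi$ is Lipschitz with the dominated constant
\[
\Lambda=C(\sigma+|v|)|\eta|+3\Upsilon+C\sigma(1+|v|)t .
\]
We claim that, for $|x|\le2\kappa$,
\begin{equation}\label{eq:minorant}
\sgn(x)\,\omega(x)(tx/2-\eta)\ge\sgn(x)f(x).
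\end{equation}
This is clear for $|x|\le M$. For $|x|>M$ we have $\frac34|x|\le\omega(x)\le\frac54|x|$. Hence $\omega(x)t|x|/4\ge3t\bar\Upsilon/m$, and
\[
\omega(x)\big(|\eta|-t|x|/4\big)\le\tfrac54\min\{\eta^2/t,\ 2\kappa|\eta|\}\le3\Upsilon .
\]
The last step uses that $|\eta|\ge1/2$ when $1/t>2\kappa$. Subtracting the second bound from the first proves \eqref{eq:minorant}.

Next, $\int_0^1r|v+re|\,dr$ is a norm in $(v,e)\in\mathbb R^2$, so it is at least $c|v|$. Thus $\int_0^ex\,\omega(x)\,dx\ge c(1+|v|)e^2$. Let $J$ be the indicator of the event in Lemma~\ref{lem:exit}(b). Integrating \eqref{eq:minorant}, we find a universal $c_2>0$ with
\[
\phi(v+e)-\phi(v)\ge\Xi(e)+c_2Je^2\qquad(|e|\le2\kappa).
\]
Put $c_3=c_2/60$ and $\hat\bD=\hat\bt-\bt^*$. Since $\hat\bt$ minimizes the empirical loss,
\begin{equation}\label{eq:basic}
\sum_i(c_2J_i-c_3)(\bu_i^\top\hat\bD)^2\le U:=\sup_{\bD\in\mathcal C}\sum_i\big(-\Xi_i(\bu_i^\top\bD)-c_3(\bu_i^\top\bD)^2\big).
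\end{equation}

\emph{Step 2: bounding $U$.} We use the contraction inequality established in the proof of Theorem 4.12 of \citet{LT}. Let $T\subset\mathbb R^2$ be bounded, $\varphi$ be $1$-Lipschitz with $\varphi(0)=0$, $\Phi\geq0$ be convex and increasing, and $\varepsilon$ be a random sign. Then
\[
\E\,\Phi\Big(\sup_{(x_1,x_2)\in T}\big(x_1+\varepsilon\varphi(x_2)\big)\Big)\le\E\,\Phi\Big(\sup_{(x_1,x_2)\in T}(x_1+\varepsilon x_2)\Big).
\]
Given the $\bu_i$, let $(\Xi_i',\Lambda_i')$ be independent copies of $(\Xi_i,\Lambda_i)$, and let $\varepsilon_i$ be independent random signs. By Jensen's inequality and symmetry, replacing $-\Xi_i$ by $\varepsilon_i(\Xi_i'-\Xi_i)$ in $U$ can only increase its exponential moments. Applying the contraction inequality to one index at a time, we get, for every $\alpha>0$,
\[
\E\exp(\alpha U/c_3)\le\E\exp\Big(\alpha\sup_{\bD\in\mathcal C}\sum_i\big(2\xi_i\bu_i^\top\bD-(\bu_i^\top\bD)^2\big)\Big),\qquad\xi_i:=\frac{\varepsilon_i(\Lambda_i+\Lambda_i')}{2c_3}.
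\]
As $|\xi_i|\le\max\{\Lambda_i,\Lambda_i'\}/c_3$, these residuals satisfy \eqref{eq:noise} with $\beta=0$ and a universal $K$. Take $\alpha$ and $S$ from Proposition~\ref{prop:unit}, and let $\lambda=1+\sigma\sqrt n/\kappa$. Lemma~\ref{lem:block}(a), with $n$ observations and $Q(\bD)=-\lambda\|\bD\|^2$, bounds the right side by $\exp(\alpha(4\lambda\kappa^2+Sn/\lambda))$. So, with probability at least $1-\delta$,
\[
U\le C\big(\sigma\kappa\sqrt n+\kb^2L\big).
\]

\emph{Step 3: from the sample to $\Sigma$.} We use Lemma 1 of \citet{Oliveira}. If $\bm x_i$ are i.i.d.\ with $\|\bm x_i\|^2\le M_0$ and $\|\E\bm x_1\bm x_1^\top\|\le1$, then
\[
\Prob\Big(\Big\|\frac1n\sum_i\bm x_i\bm x_i^\top-\E\bm x_1\bm x_1^\top\Big\|\ge\frac12\Big)\le4n^2\exp\Big(-\frac n{80M_0}\Big).
\]
Let $\gamma=80\log(4n^2/\delta)$, and apply this to $(\Sigma+\gamma I/n)^{-1/2}\bu_i$. Apply it also to $(\Sigma'+\gamma I/n)^{-1/2}J_i\bu_i$, where $\Sigma'=\E[J\bu\bu^\top]\succeq\Sigma/10$. With probability at least $1-2\delta$, every $\bD\in\mathcal C$ satisfies
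\[
\sum_i(\bu_i^\top\bD)^2\le\frac{3n}2\|\bD\|_\Sigma^2+2\gamma\kappa^2,\qquad\sum_iJ_i(\bu_i^\top\bD)^2\ge\frac n{20}\|\bD\|_\Sigma^2-2\gamma\kappa^2 .
\]
With \eqref{eq:basic}, this gives $c_2n\|\hat\bD\|_\Sigma^2/40\le U+3c_2\gamma\kappa^2$. In the present case $\kappa^2\log n\le\sigma\kappa\sqrt n$, so \eqref{eq:target} follows after replacing $\delta$ by $\delta/3$.

Neither the case distinctions nor the estimators involve $\delta$, so the bound in expectation follows by integration. \qed

\subsection{Lower Bounds From Section~\ref{sec:DDM}}\label{sec:pf-lower}

Let $P_v$ be the law of $(z,t)$ when the drift is $v$. Write $H^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$ for the squared Hellinger distance.

\begin{lemma}\label{lem:hellinger}
If $\zeta=0$, then $H^2(P_v,P_{v'})\le(v-v')^2/4$ for all $v,v'$. Moreover, for every $\kappa$ and $s$ there is a law $\pi_0$, admissible in $\mathcal P_s$, under which
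\[
H^2(P_v,P_{v'})\le C(v-v')^2/\sigma^2\qquad\text{for all }v,v'\in[\kappa/4,\kappa].
\]
\end{lemma}

\begin{proof}
Suppose that $f_v$ is a family of densities with $\sqrt{f_v}$ absolutely continuous in $v$. By the Cauchy--Schwarz inequality, the squared Hellinger distance between $f_v$ and $f_{v'}$ is at most $(v-v')^2/4$ times the largest Fisher information between $v$ and $v'$.

For $\zeta=0$, the score of \eqref{eq:density} is $B_t$. The information is therefore $\E B_t^2=\E t=\tanh(v)/v$ \citep[Lemma 3]{EFJ}. This proves the first claim. It also proves the second when $s^2\kb\le1$, because then $\sigma^2\le2\kb$.

Suppose now that $s^2\kb>1$. Then $\kappa>1$ and $\sigma^2\le8s^2\kappa^2$. Give $a=1-\zeta$ the density
\[
\nu(a)=\frac2s\cos^2\Big(\frac{\pi(a-1)}s\Big),\qquad|a-1|\le s/2 .
\]
This law is admissible, it is supported in $[1/2,3/2]$, and $\int(\nu')^2/\nu=4\pi^2/s^2$. Revealing the ratio $x=a/v$ can only increase the Hellinger distance. The triple $(x,z,t)$ has density
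\[
f_v(x,z,t)=v\,\nu(vx)\,p(z,t\mid vx,v),
\]
whose square root is locally Lipschitz in $v$. At fixed $x$,
\[
v\,\partial_v\log f_v=1+a\nu'(a)/\nu(a)+(v\partial_v+a\partial_a)\log p .
\]
We bound the last term using \eqref{eq:density} and Lemma~\ref{lem:exit}(c). If $z=1$, it equals
\[
2va-v^2t-a^2/t+O(1)=-g+O(1).
\]
If $z=-1$, it equals $2v(a-1)-v^2t+a(2-a)/t+O(1)$. In that case $g=(2-a)^2/t+2(2-a)v+v^2t$ is a sum of positive terms, and $2-a\ge1/2$. In both cases the term is at most $C(1+g)$ in absolute value. By Lemma~\ref{lem:exit}(a), the Fisher information is at most $C/(s^2v^2)\le C/\sigma^2$.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:DDM}(b) and of the lower bound in Theorem~\ref{thm:EDDM}}

We use two constructions, together with the testing bounds of Le Cam and Assouad \citep[Chapter 2]{Tsybakov}. Let $\mathbf e_0,\dots,\mathbf e_{d-1}$ be the standard basis.

\paragraph{A rare comparison.}
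Let $\zeta=0$ and $\bt^*=\pm\kappa\mathbf e_0$. Let $\bu=\mathbf e_0$ with probability
\[
p_0=\min\Big\{\frac12,\ \frac L{8n\min\{1,\kappa^2\}}\Big\},
\]
and $\bu=0$ otherwise. Put $x=p_0\min\{1,\kappa^2\}$. By Lemma~\ref{lem:hellinger}, the Hellinger affinity between the two laws of one observation is at least $1-x\ge\exp(-2x)$. Under one of the two signs, any test therefore errs with probability at least
\[
\tfrac14(1-x)^{2n}\ge\tfrac14\exp(-4nx)\ge\tfrac14\sqrt\delta>\delta .
\]
So, with probability greater than $\delta$, any estimator has error at least
\begin{equation}\label{eq:lower1}
p_0\kappa^2\ge\tfrac1{32}\min\{\kappa^2,\ \kb^2L/n\}.
\end{equation}

\paragraph{Many easy comparisons.}
Let $k_*=\kappa\sqrt n/\sigma$. If $d=1$ or $k_*<1$, then $\min\{\sigma^2d/n,\sigma\kappa/\sqrt n\}\le\sigma^2/n\le2\kb^2/n$, and \eqref{eq:lower1} already proves the result.

Otherwise, let $k=\min\{d-1,\lfloor k_*\rfloor\}$, and take $\pi_0$ from the second part of Lemma~\ref{lem:hellinger}. Draw $\bu$ uniformly from the vectors $(\mathbf e_0+\mathbf e_j)/\sqrt2$, $1\le j\le k$. For $\bm\varepsilon\in\{-1,1\}^k$, set
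\[
\bt_{\bm\varepsilon}=\sqrt2\Big(\frac\kappa2\mathbf e_0+\iota\sum_{j=1}^k\varepsilon_j\mathbf e_j\Big),\qquad\iota^2=\frac{c_4k\sigma^2}n ,
\]
where $c_4\le1/16$ is a small universal constant. Since $k\le k_*$, we have $k\iota^2\le\kappa^2/16$. Hence $\|\bt_{\bm\varepsilon}\|\le\kappa$, and the drifts $\kappa/2+\iota\varepsilon_j$ lie in $[\kappa/4,\kappa]$.

If two sign vectors differ in one entry, the squared Hellinger distance between the laws of the whole sample is at most $Cn\iota^2/(k\sigma^2)=Cc_4$. Choose $c_4$ so that their total variation distance is at most $1/2$. Given any estimator, guess $\varepsilon_j$ by comparing its $j$th predicted drift with $\kappa/2$. By Assouad's lemma, for some $\bm\varepsilon$ the expected number of wrong guesses is at least $k/4$. There are at most $k$ of them, so with probability at least $1/7>\delta$ there are at least $k/8$. Each wrong guess contributes at least $\iota^2/k$ to the error, which is then at least
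\begin{equation}\label{eq:lower2}
\frac{\iota^2}8\ge\frac{c_4}{16}\min\Big\{\frac{\sigma^2d}n,\frac{\sigma\kappa}{\sqrt n}\Big\}.
\end{equation}
The larger of the bounds \eqref{eq:lower1} and \eqref{eq:lower2} is at least $c\,\Psi_\delta$. In each construction $\mu$ and $\pi_0$ are fixed, so revealing them does not help. Taking $\delta=1/20$ gives the lower bounds in expectation. \qed

\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:exit}}

\paragraph{Part (a).}
Fix $v$ and $\zeta$, and let $a=1-\zeta$. On the event $z=1$, the response time is the first passage time of $B_r+vr$ to the level $a$, and $B_t=a-vt$. That passage time has the possibly defective density $a(2\pi t^3)^{-1/2}\exp(-(a-vt)^2/2t)$. Hence
\[
\E\big[\exp(g/4)\mathbf 1\{z=1\}\big]\le\int_0^\infty\frac a{\sqrt{2\pi t^3}}\exp\Big(-\frac{(a-vt)^2}{4t}\Big)dt\le\sqrt2 ,
\]
because the integrand is $\sqrt2$ times the same density with parameters $(a/\sqrt2,v/\sqrt2)$. The event $z=-1$ is symmetric.

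Next, consider a time window of length $4/(1+|v|)$. The process leaves $(-1,1)$ during the window if its increment over the window is at least $2$ in absolute value. When $|v|\ge1$, the drift alone contributes at least $2$, so this has probability at least $1/2$. When $|v|<1$, the window has length at least $2$, so the probability is at least $\Prob(\mathcal N(0,1)\ge\sqrt2)$. By independence of increments, $(1+|v|)t$ has a geometric tail with universal constants. The Cauchy--Schwarz inequality now gives the bound on $\Omega$.

\paragraph{Part (b).}
By Chebyshev's inequality, $\Prob(|\zeta|\le4/5)\ge7/32>1/5$. Let $t_0=c_1/(1+|v|)$. The drift moves the process by at most $1/200$ before time $t_0$. So if $|\zeta|\le4/5$, an exit before $t_0$ requires $\sup_{r\le t_0}|B_r|\ge1/10$. By Doob's inequality, this has probability at most $100t_0\le1/2$.

\paragraph{Part (c).}
The function $q$ is smooth and strictly positive on $(0,\infty)\times(0,2)$. It has the two classical expansions \citep{BS}
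\[
q(t;a)=\sum_{k\in\mathbb Z}\frac{a+4k}{\sqrt{2\pi t^3}}\exp\Big(-\frac{(a+4k)^2}{2t}\Big)=\frac\pi4\sum_{k\ge1}k\sin\Big(\frac{k\pi a}2\Big)\exp\Big(-\frac{k^2\pi^2t}8\Big).
\]
The first can be written as
\[
q(t;a)=\frac a{\sqrt{2\pi t^3}}\,\mathrm e^{-a^2/2t}\Big(1+\sum_{k\ne0}\Big(1+\frac{4k}a\Big)\mathrm e^{-4k(a+2k)/t}\Big).
\]
For $a\in[1/2,3/2]$ we have $k(a+2k)\ge k^2/2$. The last sum and its derivative in $a$ therefore tend to zero uniformly as $t\to0$, and so $\partial_a\log q+a/t\to1/a$ uniformly. By the second expansion, $\partial_a\log q\to(\pi/2)\cot(\pi a/2)$ uniformly as $t\to\infty$. Both limits are bounded on $[1/2,3/2]$. Continuity and compactness handle the remaining values of $t$.

\paragraph{Part (d).}
Differentiating the first expansion at $a=1$ gives \eqref{eq:chi}. By \eqref{eq:density},
\[
\partial_a\log p(z,t\mid a,v)\big|_{a=1}=v-z\chi(t).
\]
The two expansions show that $q$ and $\partial_aq$ have an integrable bound that is uniform over $a\in[1/2,3/2]$. We may therefore differentiate $\sum_z\int p(z,t\mid a,v)\,dt=1$ under the integral sign. This gives $\E[v-z\chi(t)\mid\bu]=0$, which recovers the unbiasedness result of \citet{EFHJ}. \qed

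\end{document}
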